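# Basepoint freeness for nef line bundles and curves of degree zero

Claude

*Autonomous unpublished manuscript*

**Abstract**

Keel's semi-ampleness criterion for nef line bundles is extended from positive characteristic to an arbitrary Noetherian base. The only further condition is that the line bundle be torsion on one-dimensional subschemes of degree zero. In characteristic zero, when the orders of torsion are bounded, semi-ampleness on the exceptional locus can be replaced by a numerical condition. This gives a criterion of Nakai type for semi-ampleness. Examples show that none of its conditions can be omitted.

### Introduction and statement of results

Ampleness of a line bundle $L$ is a numerical property, but semi-ampleness is not. If $L^m$ is globally generated, then $L^m$ is trivial on every one-dimensional subscheme on which it has degree zero, and intersection numbers cannot detect this. We will show that in characteristic zero there is no other non-numerical obstruction.

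Let $X$ be projective over a Noetherian scheme $S$, and let $L$ be a nef line bundle on $X$. Positivity is always understood relative to $S$.

0.0 *Definition.* An integral closed subscheme $Z\subset X$ is *exceptional* if $L$ is not big on the generic fibre of $Z$ over its image. The *exceptional locus* $\mathbb E(L)$ is the reduced closure of the union of all such $Z$.

0.1 *Definition.* A *null curve* over $s\in S$ is a closed subscheme $C$ of some $X\times_S\operatorname{Spec}(\mathcal O_{S,s}/\mathfrak m_s^r)$, of dimension at most one, on which $L$ is numerically trivial. It may be reducible or nonreduced. Over a field it is simply a subscheme of $X$.

Keel proved that over a field of positive characteristic $L$ is semi-ample as soon as $L|_{\mathbb E(L)}$ is [Ke99, 0.2]. He also gave a counterexample in characteristic zero, in which $L$ has infinite order on a nonreduced null curve. Our first theorem says that every counterexample has this feature.

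0.2 THEOREM. *Let $L$ be a nef line bundle on a scheme $X$, projective over a Noetherian scheme $S$. Then $L$ is semi-ample if and only if $L|_{\mathbb E(L)}$ is semi-ample and $L|_C$ is torsion for every null curve $C$ over a point of residue characteristic zero.*

In positive characteristic the last condition is empty, and one recovers Keel's theorem.

*A numerical criterion.* Theorem (0.2) says little when $L$ is not big, and it leaves the problem of finding sections on $\mathbb E(L)$, which is usually reducible and singular. In characteristic zero that hypothesis can be removed.

0.3 THEOREM. *Let $L$ be a nef line bundle on a scheme $X$, projective over an algebraically closed field of characteristic zero. Then $L$ is semi-ample if and only if the following hold:*

(1) *On a desingularization of each exceptional subvariety, $L$ is numerically equivalent to an effective $\mathbb Q$-divisor, possibly zero.*

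(2) *There is an $m>0$ such that $L^m$ is trivial on every null curve.*

0.3.1 *Remark.* Say that a variety is *covered by null curves* if it is dominated by an algebraic family of integral null curves. The proof shows that (1) need not be assumed for subvarieties which are covered by null curves.

Condition (1) depends only on the numerical class of $L$. It should be compared with Nakai's criterion, in the form that $L$ is ample if and only if its class on each positive-dimensional subvariety is effective and nonzero.

0.4 COROLLARY (assumptions as in (0.3)). *Let $X'\to\mathbb E(L)$ be a surjection from a projective scheme, for instance the normalization. Then $L$ is semi-ample if and only if $L|_{X'}$ is numerically equivalent to a semi-ample $\mathbb Q$-line bundle and (0.3.2) holds.*

Here and below, (0.3.2) means condition (2) of (0.3). We do not know whether (0.3) is true in positive characteristic.

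*Related literature.* Birkar showed that over any field some thickening of $\mathbb E(L)$ detects semi-ampleness [Bi17]. Witaszek showed that over an excellent base $L$ is semi-ample if $L|_{\mathbb E(L)}$ and $L|_{X_{\mathbb Q}}$ are [Wi22, 1.2]. In (0.2), semi-ampleness on a thickening, or on all of $X_{\mathbb Q}$, is replaced by a condition on curves.

The closest result to (0.3) is due to Hu, Liu and Shen [HLS26, 3.1], following work on Hodge bundles in [BFMT25]. They start with a closed algebraic equivalence relation on a proper complex algebraic space. They assume that a fixed power of $L$ is trivial on an analytic neighbourhood of each class, and that $L$ is big on subvarieties transverse to the classes. They conclude that $L$ is semi-ample. For projective $X$ this is a special case of (0.3) and Remark (0.3.1).

Over $\overline{\mathbb F}_p$, Keel descends semi-ampleness from the normalization, assuming that chains of null curves have bounded length [Ke03, 0.1]. In (0.3) neither an equivalence relation nor a bound on chains is given, and null curves are not assumed to move.

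The general plan of induction, through thickenings, normalizations and conductors, comes from [Ke99], [Ke03] and [Ko12], and is also used in [CT20] and [HLS26]. Three further arguments are needed. Thickenings are treated by the idea behind Bott's vanishing theorem [Bo70]. Chains are bounded by adapting to correspondences Burnside's proof that a complex linear group of finite exponent is finite. Numerical effectivity is converted into effectivity by generic vanishing.

*Overview of contents.* Section 1 proves (0.2). Section 2 treats gluing. The proofs of (0.3) and (0.4) are in Section 3, and the counterexamples are in Section 4.

0.5 *Notation and conventions.* We write $L^m$ for $L^{\otimes m}$, and $L|_W$ for the pullback along any map $W\to X$. The *contraction* of a semi-ample line bundle is the map to Proj of its section ring. Semi-ampleness descends along a surjection onto a normal projective variety, by Stein factorization and norms, and we use this freely.

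The conditions in (0.2)–(0.4) are necessary, because the map given by a globally generated power of $L$ sends each null curve to a finite scheme. So only sufficiency will be proved.

## 1. Proof of (0.2)

In this section $R$ is a Noetherian ring of finite dimension. An *algebra* is a finitely generated $\mathbb N$-graded $R$-algebra whose degree zero part is finite over $R$. Modules are finitely generated and $\mathbb N$-graded. Homomorphisms and derivations are $R$-linear and preserve degrees.

1.0 *Definition.* A *relation* is a pair of finite homomorphisms of algebras $p,q:A\rightrightarrows B$. Its *invariants* are the $a\in A$ with $p(a)=q(a)$. It *has a quotient* if $A$ is finite over the invariants, or equivalently, if the invariants of positive degree have no common zero on $\operatorname{Proj}A$. The invariants then form an algebra, by the Artin–Tate lemma.

A *test scheme* is a zero-dimensional closed subscheme of $\operatorname{Proj}(B\otimes_R R_s/\mathfrak m_s^r)$, where $s$ has residue characteristic zero. The relation is *locally trivial* if for each test scheme $T_0$ there is a homogeneous $a\in A$ of positive degree such that $p(a)$ is nowhere zero on $T_0$ and $q(a)/p(a)=1$ on $T_0$.

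Local triviality is preserved by composition with a finite homomorphism $B\to B_1$.

1.1 LEMMA. *Let $A\rightrightarrows B$ be locally trivial, and let $B\to B_1$ be finite. If $A\rightrightarrows B_1$ has a quotient, with invariants $A'$, then $A'\rightrightarrows B$ is locally trivial.*

*Proof.* Let $T_0$ be a test scheme over $s$. We may localize $R$ at $s$. Let $\Sigma\subset\operatorname{Proj}A'$ be the union of the two images of $T_0$. Choose a homogeneous $h\in A'$ of positive degree which is nowhere zero on $\Sigma$.

Let $O',O,O_1$ be the degree zero parts of $A'[1/h]$, $A[1/h]$, $B_1[1/h]$. Then $\varphi=q-p:O\to O_1$ is a map of finite $O'$-modules with kernel $O'$. Let $J\subset O'$ be the ideal of $\Sigma$, and choose $r$ so that both pullbacks of $J^r$ to $T_0$ vanish. By Artin–Rees there is a $t$ with
$$\varphi(O)\cap J^tO_1\subset\varphi(J^rO).$$

Choose $a$ as in (1.0) for the union of $T_0$ and the image of $\operatorname{Spec}(O_1/J^tO_1)$. After taking a power, $\deg a=j\deg h$ for some $j$. Then $\varphi(a/h^j)\in J^tO_1$, so $a/h^j$ is congruent modulo $J^rO$ to some $u\in O'$.

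The $R$-module $O'/J^r$ has finite length. Hence for $i\gg0$ each of its elements, in particular the class of $u^i$, is represented by a fraction $a'/h^{ij}$ with $a'\in A'$. This $a'$ agrees with $a^i$ on $T_0$ under both maps. □

1.2 DEFINITION-LEMMA. *A derivation $\delta:A\to M$ is* locally trivial *if the relation $1,1+\delta:A\rightrightarrows A\oplus M$ is locally trivial.*

*If $A\rightrightarrows B$ is locally trivial and $p\equiv q$ modulo a homogeneous ideal $J$ of square zero, then the derivation $q-p:A\to J$ is locally trivial.*

Explicitly, the definition asks the following. For each $r$, and each finite set $\Sigma$ of closed points in a characteristic zero fibre of $\operatorname{Proj}A$, there is a homogeneous $a$ of positive degree, nowhere zero on $\Sigma$, with
$$\delta(a)/a\in\mathfrak m_y^r\widetilde M_y\quad\text{for all }y\in\Sigma.\tag{1.2.1}$$
The property passes to quotients of $M$. By the lemma it also passes to submodules containing $\delta(A)$.

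*Proof.* Take for $T_0$ the subscheme cut out by $\mathfrak m_z^t$ at the points $z$ over $\Sigma$. At these points $(q(a)-p(a))/p(a)$ lies in $\widetilde J_z\cap\mathfrak m_z^t$. By Artin–Rees this is contained in $\mathfrak m_z^{t-c}\widetilde J_z$, with $c$ independent of $t$. For $t\gg0$ its image in the finite length module $\widetilde J_y/\mathfrak m_y^r\widetilde J_y$ is therefore zero. □

The next lemma takes the place of the Frobenius map.

1.3 LEMMA. *Let $R=K$ be a field of characteristic zero, let $A$ be a domain, and let $M$ be torsion free. Then every locally trivial derivation $\delta:A\to M$ is zero.*

*Proof.* The field $A_0$ is finite over $K$, so $\delta$ kills it. We may thus assume that $V=\operatorname{Proj}A$ is nonempty, of dimension $n$. The derivation induces a map $\Omega^1_V\to\widetilde M$. Let $\mathcal K$ be its kernel and $\mathcal N$ its image.

For homogeneous $b$ of positive degree put
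$$\lambda(b)=\frac1{\deg b}\cdot\frac{\delta(b)}b .$$
This is a section of $\widetilde M$ on the open set where $b\neq0$. If $a$ and $b$ are both nonzero at a closed point $y$, then $\lambda(b)-\lambda(a)$ is a rational multiple of $\delta(u)/u$, where $u=b^{\deg a}/a^{\deg b}$. So it lies in $\mathcal N_y$. By (1.2.1), $\lambda(b)\in\mathcal N_y+\mathfrak m_y^r\widetilde M_y$ for all $r$. Hence $\lambda(b)$ is a section of $\mathcal N$, and it suffices to show that $\mathcal N=0$.

Choose elements $b_i\in A_m$ generating a very ample line bundle $H=\mathcal O_V(m)$. The cocycle $d\log(b_i/b_j)$ represents $c_1(H)\in H^1(V,\Omega_V^1)$. Its image in $\mathcal N$ is the coboundary of $(m\lambda(b_i))$. Thus $c_1(H)$ comes from $H^1(V,\mathcal K)$, and $c_1(H)^n\in H^n(V,\Omega^n_V)$ comes from $H^n(V,\bigwedge^n\mathcal K)$.

Suppose $\mathcal N\ne0$. Since $\mathcal N$ is torsion free, $\mathcal K$ has rank less than $n$. Then $\bigwedge^n\mathcal K$ has support of dimension less than $n$, so $c_1(H)^n=0$. But on a desingularization of a component of $V_{\overline K}$, the trace of this class is the degree of the component. That is nonzero in characteristic zero, a contradiction. □

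1.4 PROPOSITION. *If $\delta:A\to M$ is locally trivial, then $A$ is finite over $\ker\delta$.*

*Proof.* We induct on $d=\dim\operatorname{Supp}M$, the case $M=0$ being trivial.

Choose a filtration $M=M^0\supset\dots\supset M^l=0$ whose quotients are shifts of quotients of $A$ by homogeneous primes. Put $A^i=\delta^{-1}(M^i)$. If $A$ is finite over $A^i$, then $A^i\to M^i/M^{i+1}$ is locally trivial by (1.1) and (1.2), and its kernel is $A^{i+1}$. So it is enough to treat the case where $M$ is a torsion free $A/\mathfrak p$-module, for a homogeneous prime $\mathfrak p$ with $\dim A/\mathfrak p\le d$.

If $A/\mathfrak p$ has characteristic $\ell>0$, then $\delta$ kills all $\ell$-th powers, and we are done.

Otherwise let $K$ be the fraction field of the image of $R$ in $A/\mathfrak p$. As $\mathfrak pM=0$, the map $\delta|_{\mathfrak p}$ is $A$-linear, and $\delta$ induces a derivation $A/\mathfrak p\to M/\delta(\mathfrak p)$. Divide the target by its torsion submodule, tensor with $K$, and apply (1.3). It follows that this derivation takes values in the torsion submodule, whose support has dimension less than $d$.

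By induction, $A$ is finite over $\delta^{-1}(\delta(\mathfrak p))=\ker\delta+\mathfrak p$. This ring is integral over $\ker\delta$, since $\delta(x^2)=0$ for $x\in\mathfrak p$. □

We now return to a line bundle $L$ on a projective $R$-scheme $X$.

1.5 LEMMA. *Let $R$ be local, of residue characteristic zero. Let $F$ be a closed subset of the closed fibre on which $L$ is numerically trivial. If $L$ is trivial on every null curve supported in $F$, then it is trivial on the formal completion of $X$ along $F$.*

*The hypothesis holds if $L$ is torsion on these curves and trivial on $F_{\rm red}$.*

*Proof.* Every closed subscheme supported in $F$ is projective over an Artin local $\mathbb Q$-algebra, hence over a field of characteristic zero. For such a scheme $C$, the kernel of $\operatorname{Pic}C\to\operatorname{Pic}C_{\rm red}$ is isomorphic, by the logarithm, to $H^1$ of the nilradical. It is therefore torsion free, which gives the last statement.

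Next we show, by Noetherian induction, that $L$ is trivial on every closed subscheme $W$ supported in $F$. We may assume that $W$ is connected and has an irreducible component $Z$ of dimension at least two. Let $\nu:Z'\to Z$ be the normalization, and let $H$ be ample.

The annihilator in $\mathcal O_W$ of the ideal of $Z$ is an $\mathcal O_Z$-module of positive rank. So for $t\gg0$ there is an injection
$$\nu_*\mathcal O_{Z'}\otimes H^{-t}\to\mathcal O_W.$$
Its image has no global sections, and so defines a nonempty subscheme $W'\neq W$. For $t\gg 0$ we have $H^1(Z',L\otimes H^{-t})=0$, by the Enriques–Severi–Zariski lemma [H77, III.7.8]. Thus a generator of $L|_{W'}$ extends to a section on $W$. Since $L|_W$ is numerically trivial, the zero set of this section contains every irreducible component that it meets. It is therefore empty.

Finally, we may assume $F$ is connected. Let $F_t$ be its infinitesimal neighbourhoods. The modules $H^0(F_t,L)$ have finite length, so they satisfy the Mittag-Leffler condition. Each contains a generator of $L$, and a section is a generator as soon as its restriction to $F_{\rm red}$ is. Hence the inverse limit contains a generator. □

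1.6 PROPOSITION. *If $L|_{X_{\rm red}}$ is semi-ample and $L$ is torsion on all null curves over points of residue characteristic zero, then $L$ is semi-ample.*

*Proof.* It suffices to pass from $X_0$ to $X$, where $X_0\subset X$ is defined by an ideal $I$ of square zero. Let $f:X_0\to Y$ be the contraction. After replacing $L$ by a power, $L|_{X_0}=f^*H$ with $H$ ample. Put
$$A=\bigoplus_{m\ge0}H^0(X_0,L^m),\qquad M=\bigoplus_{m\ge0}H^1(X_0,I\otimes L^m).$$
Then $M$ is a finite $A$-module with $\widetilde M=R^1f_*I$. The connecting map $\delta:A\to M$ is a derivation, and its kernel consists of the sections which extend to $X$. By (1.4) it is enough to verify (1.2.1).

Localize $R$ at the point under $\Sigma$. By (1.5), $L$ has a generator $e$ on the completion of $X$ along $f^{-1}(\Sigma)$. Form the connecting maps on this completion. By the theorem on formal functions, they give a derivation $\hat\delta$ which extends $\delta$ to the completions along $\Sigma$ of the sheaves $H^m$. It kills $e$.

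For $m\gg0$ there is an $a\in A_m$ with $a=ue^m$, where $u\equiv1$ modulo $\mathfrak m_y^{r+1}$ for each $y\in\Sigma$. Then $\delta(a)/a=\hat\delta(u)/u$ vanishes modulo $\mathfrak m_y^r$. □

1.7 *Proof of* (0.2). What remains is Birkar's form of Keel's argument [Bi17]. We may assume $S=\operatorname{Spec}R$ with $R$ local. The hypotheses pass to closed subschemes. By (1.6) and Noetherian induction, we may assume that $X$ is reduced and that $L$ is semi-ample on every closed subscheme with smaller support.

If every component of $X$ is exceptional, then $X=\mathbb E(L)$ and we are done. Otherwise let $X_1$ be a component which is not exceptional, and let $H$ be ample. By Kodaira's lemma on the generic fibre of $X_1$, some $L^a\otimes H^{-1}$ has a nonzero section $\alpha$ which vanishes on all the other components.

The zero scheme $D$ of $\alpha^r$ has ideal $I_D\cong\mathcal O_{X_1}\otimes L^{-ar}\otimes H^r$. By Fujita's vanishing theorem over a Noetherian ring [Klr03, 1.5], we can choose $r$ so that $H^1(X_1,H^r\otimes N)=0$ for every nef $N$. Then for $m\ge ar$ all sections of $L^m|_D$ extend to $X$. As $L|_D$ is semi-ample, the stable base locus of $L$ misses $D$. It is also contained in $D$, since $H$ is ample. □

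## 2. Descending semi-ampleness from the normalization

From now on $R=k$ is an algebraically closed field of characteristic zero.

2.0 *Definition.* Let $C(A)$ be the set of closed points of $\operatorname{Spec}A\setminus V(A_+)$, with its action of $k^*$. A relation $A\rightrightarrows B$ generates an equivalence relation $\sim$ on $C(A)$, in which the two images of any point of $C(B)$ are equivalent. The relation has *bounded holonomy* if there is an $m>0$ such that $x\sim\lambda x$ implies $\lambda^m=1$.

2.1 THEOREM. *A locally trivial relation with bounded holonomy has a quotient.*

The equivalence classes are not assumed to be finite. Their finiteness will come from the following weak form of the holomorphic Lefschetz formula.

2.2 LEMMA. *Let $Y$ be a normal projective scheme, and let $H$ be a line bundle with $H^i(Y,H^m)=0$ for $i,m>0$. Let $\gamma$ be a variety with finite maps $p,q:\gamma\to Y$ onto components of $Y$, and an isomorphism $\tau:q^*H\to p^*H$. Let $\Phi\subset\gamma$ be the subscheme where $p=q$, and assume $\tau|_\Phi=1$.*

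*Then for $m>0$ the trace of the operator*
$$U_\gamma:H^0(Y,H^m)\to H^0(Y,H^m),\qquad s\mapsto\operatorname{Tr}_p(\tau^mq^*s),$$
*is a polynomial in $m$ of degree at most $\dim\Phi$. It is zero if $\Phi$ is empty.*

*Proof.* Let $c=(p,q):\gamma\to Y\times Y$, let $\Delta$ be the diagonal, and let $\omega$ be the dualizing complex of $Y$. Put $M=H\boxtimes H^{-1}$, so that $\tau$ trivializes $c^*M$.

By duality for the first projection, $\operatorname{Tr}_p:p_*\mathcal O_\gamma\to\mathcal O_Y$ corresponds to a morphism $u:c_*\mathcal O_\gamma\to\operatorname{pr}_2^*\omega$ in the derived category. Under the identification
$$H^0(Y\times Y,\operatorname{pr}_2^*\omega\otimes M^m)=H^0(Y,H^m)\otimes H^0(Y,H^m)^*,$$
the operator $U_\gamma$ is the image of $\tau^m$ under $u\otimes M^m$. Its trace is obtained by restricting to the diagonal and applying $\int:H^0(Y,\omega)\to k$.

Let $E=\operatorname{Hom}(c_*\mathcal O_\gamma,\Delta_*\omega)$, and let $v\in E$ be $u$ followed by restriction to the diagonal. Define an automorphism $\theta$ of $E$ by sending $\varphi$ to the composition
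$$c_*\mathcal O_\gamma\xrightarrow{\ \tau\ }c_*\mathcal O_\gamma\otimes M\xrightarrow{\varphi\otimes1}\Delta_*\omega\otimes M=\Delta_*\omega.$$
The trace of $U_\gamma$ is then $\int(\theta^mv)(1)$. So it suffices to prove that $(\theta-1)^{\dim\Phi+1}=0$.

The same formula makes $\theta$ act on the local-to-global spectral sequence, whose terms are
$$H^i\big(Y\times Y,\mathcal Ext^j(c_*\mathcal O_\gamma,\Delta_*\omega)\big).$$
These Ext sheaves are $c_*\mathcal O_\gamma$-modules killed by the ideal of the diagonal. Thus they are $c_*\mathcal O_\Phi$-modules, and the terms vanish for $i>\dim\Phi$.

Choose a local generator $\mu$ of $M$ which restricts to the canonical generator on the diagonal. Then $\theta$ acts on each Ext sheaf as multiplication by $\tau/c^*\mu$, which is $1$ on $\Phi$. Hence $E$ has a filtration with at most $\dim\Phi+1$ nonzero quotients, and $\theta$ is the identity on each of them. □

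2.3 PROPOSITION. *Theorem (2.1) holds when $A$ and $B$ are products of normal domains, all of dimension $n+1$.*

*Proof.* Put $Y=\operatorname{Proj}A$ and $T=\operatorname{Proj}B$, and write $p,q:T\to Y$ for the two maps. Pass to a sufficiently divisible Veronese subring. We may then assume that $H=\mathcal O_Y(1)$ is very ample, that its positive powers have no higher cohomology, and that $A_m=H^0(Y,H^m)$. We may also assume that the integer in (2.0) is $1$.

A closed point $z\in T$ identifies the fibres of $H$ at $p(z)$ and $q(z)$. The composite of these identifications around any closed chain is now the identity. So the fibres of $H$ over equivalent points of $Y$ are canonically identified.

*Correspondences.* Chains of a given shape are parametrized by a fibre product of copies of $T$ over $Y$, each copy being taken in one of its two directions. Call the normalization $\gamma$ of an irreducible component of such a product a *correspondence*. Write $|\gamma|\subset Y\times Y$ for its image under the two endpoint maps.

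Since $Y$ is normal, $p$ and $q$ are universally open [EGA, IV.14.4.4]. Hence both endpoint maps send $\gamma$ finitely onto components of $Y$. The equivalence relation on $Y$ is the union of the sets $|\gamma|$.

Each $\gamma$ carries an isomorphism $\tau$ as in (2.2), and we claim that $\tau|_\Phi=1$. A local Artinian subscheme $\Phi_0\subset\Phi$ has finitely many projections to $T$, whose images form a test scheme. If $a\in A_j$ is as in (1.0), then $\tau^j$ fixes the generator $a$ on $\Phi_0$. So $\tau^j=1$ on $\Phi_0$. Also $\tau=1$ at the closed point. In characteristic zero this forces $\tau=1$ on $\Phi_0$, proving the claim.

If $|\gamma|$ is not in the diagonal, then by (2.2) the trace of $U_\gamma$ is a polynomial in $m$ of degree less than $n$. If $|\gamma|$ is the diagonal of a component $Y_0$, the trace is $\deg(\gamma/Y_0)\,h^0(Y_0,H^m)$. This has degree $n$ and positive leading coefficient.

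*Finiteness.* Let $\gamma_1,\dots,\gamma_N$ be correspondences with distinct images, and let $\gamma_j^t$ be the transposes. Consider the matrices
$$G(m)=\Big(\operatorname{tr}\big(U_{\gamma_i}U_{\gamma_j^t}\mid H^0(Y,H^m)\big)\Big)_{i,j}.$$
Evaluation at general points shows that $U_{\gamma_i}U_{\gamma_j^t}$ is the sum of the $U_\gamma$ over the normalized components $\gamma$ of $\gamma_i\times_Y\gamma_j^t$. Some such component maps into the diagonal if and only if $i=j$. Therefore the $n$-th difference
$$\sum_{l=0}^n(-1)^{n-l}\binom nl G(l+1)$$
is a diagonal matrix with positive diagonal entries, and has rank $N$.

On the other hand, $G(m)$ is a Gram matrix of vectors in $\operatorname{End}H^0(Y,H^m)$, so its rank is at most $h^0(Y,H^m)^2$. Hence
$$N\le\sum_{m=1}^{n+1}h^0(Y,H^m)^2.$$
Thus there are only finitely many sets $|\gamma|$, and the equivalence classes are finite, of bounded size.

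*Invariants.* Let $\gamma_1,\dots,\gamma_N$ now represent all the images, and let $s\in A_1$. On each component of $Y$, multiply together suitable positive powers of the norms $\operatorname{Nm}_p(\tau q^*s)$ from the $\gamma_i$ lying over that component. For sufficiently divisible $d$ this gives a section $\sigma\in A_d$ whose value at a general point $x$ is
$$\prod_{y\sim x}s(y)^{d/d_x},$$
where $d_x$ is the size of the class of $x$. This value depends only on the class. Since $T$ is reduced, $\sigma$ is invariant.

If $s$ is nowhere zero on the class of a given closed point, then $\sigma$ is nonzero at that point. So the invariants have no common zero. □

*Proof of* (2.1). We induct on $n=\dim\operatorname{Proj}B$. If $\operatorname{Proj}B$ is empty, all elements of large degree are invariant.

Suppose $J\subset B$ is a homogeneous ideal of square zero and $A\rightrightarrows B/J$ has a quotient $A'$. By (1.1) and (1.2), the derivation $q-p:A'\to J$ is locally trivial. By (1.4), $A\rightrightarrows B$ has a quotient. So we may assume $B$ is reduced.

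Replace $B$ by the product of the normalizations of its components of positive dimension. This does not change the invariants of positive degree. Then replace $A$ by its image in $B\times B$, which is harmless since the kernel consists of invariants. Now $A$ is reduced, of dimension $n+1$.

Write $B=B_1\times B_2$, where $B_1$ is the product of the factors of dimension $n+1$. Let $\bar A$ be the product of the normalizations of the $(n+1)$-dimensional components of $A$. The two maps to $B_1$ lift to a relation $\bar A\rightrightarrows B_1$, which inherits both hypotheses. By (2.3) it has a quotient $A'$.

Each fibre of $C(\bar A)\to C(A')$ is a single equivalence class. Indeed, taking invariants commutes with completion at a maximal ideal of $A'$. A fibre containing two classes would give a nontrivial idempotent in this completion, which is local.

Let $I\subset A$ be the intersection of the kernels of the two maps to $B_2$ and of the minimal primes of dimension at most $n$. It injects into $\bar A$, and the $A$-module $\bar A/I$ has support of dimension at most $n$. Put $\mathfrak c=\{x\in\bar A:x\bar A\subset I\}$. This is a homogeneous ideal of both $A$ and $\bar A$, and
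$$\dim\bar A/\mathfrak c\le n,\qquad A=\bar A\times_{\bar A/\mathfrak c}A/\mathfrak c.$$
So the original invariants are exactly the invariants of the relation
$$A'\times A/\mathfrak c\rightrightarrows\bar A/\mathfrak c\times B_2,\qquad(a,b)\mapsto(a,p(b)),\ \ (b,q(b)).\tag{2.1.1}$$

We check the hypotheses for (2.1.1). The relation
$$\bar A\times A/\mathfrak c\rightrightarrows B_1\times\bar A/\mathfrak c\times B_2$$
is locally trivial, as one sees by using images of elements of $A$. These can be chosen nonzero at any finite set of closed points of $\operatorname{Proj}A$, since every such point comes from $\operatorname{Proj}B$. Applying (1.1) to the projection onto $B_1$ shows that (2.1.1) is locally trivial.

By the description of the fibres above, there is a $k^*$-equivariant map $C(A')\sqcup C(A/\mathfrak c)\to C(A)/{\sim}$ which is constant on the classes of (2.1.1). So (2.1.1) has bounded holonomy.

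By induction, $A'\times A/\mathfrak c$ is finite over the invariants. Hence $A\subset\bar A\times A/\mathfrak c$ is integral over them, and therefore finite. □

2.4 COROLLARY. *Let $X$ be reduced and projective, with normalization $\tilde X$ and conductor $D\subset X$. Suppose $L$ is trivial on every null curve. If $L|_{\tilde X}$ and $L|_D$ are semi-ample, then so is $L$.*

*Proof.* Let $\tilde D\subset\tilde X$ be the conductor. Let $A$ and $B$ be the section rings of $L$ on $\tilde X\sqcup D$ and on $\tilde D$. After replacing $L$ by a power, they are generated in degree one. The two maps $\tilde D\rightrightarrows\tilde X\sqcup D$ give a relation $A\rightrightarrows B$. Since the conductor square is a pushout, its invariants form the section ring of $L$ on $X$. So it suffices to check the hypotheses of (2.1).

Let $T_0$ be a test scheme, and let $\Sigma\subset\operatorname{Proj}A$ be the union of its two images. Let $F\subset X$ be the image of the fibres over $\Sigma$ of the contraction of $\tilde X\sqcup D$. By (1.5), $L$ has a generator on the completion along $F$.

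By formal functions this gives a generator $e$ of $\mathcal O(1)$ on the completion of $\operatorname{Proj}A$ along $\Sigma$. Its two pullbacks to the completion along $T_0$ agree, since they agree on the corresponding completion of $\tilde D$. Approximating a high power of $e$ by an element of $A$ proves local triviality.

Suppose $x\sim\lambda x$. Take $T_0$ to contain the points of $\operatorname{Proj}B$ used in a chain from $x$ to $\lambda x$. The value of $e$ is constant along the chain, so $\lambda=1$. □

## 3. Proof of the numerical criterion

3.0 *Proof of* (0.3). Replacing $L$ by a power, we may assume it is trivial on all null curves. We induct on $n=\dim X$, the case $n=0$ being clear. By (1.6) we may assume $X$ is reduced.

By (2.4) and induction, it suffices to prove that $L$ is semi-ample on a projective desingularization $Z$ of each $n$-dimensional component. The image in $X$ of a null curve of $Z$ is a null curve. So the following holds:

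(∗) *$Z$ is a smooth projective variety of dimension $n>0$. The line bundle $L$ is nef, trivial on every null curve, and semi-ample on every closed subscheme of dimension less than $n$.*

If $L|_Z$ is big, then its exceptional locus is a proper subset by Kodaira's lemma, and (0.2) applies. Otherwise $Z$ is covered by null curves, by (3.4) below, and (3.1) applies. This also proves Remark (0.3.1). □

*Proof of* (0.4). A desingularization $Z$ of an exceptional subvariety has a smooth projective generically finite cover which maps to $X'$. On this cover $L$ is numerically equivalent to an effective $\mathbb Q$-divisor. Pushing forward to $Z$ gives condition (1) of (0.3). □

It remains to prove the lemmas. The first uses a standard argument; compare [HLS26, §2].

3.1 LEMMA. *Assume (∗). If $Z$ is covered by null curves, then $L$ is semi-ample.*

*Proof.* Take the closure of a covering family in the Hilbert scheme, and resolve it. We obtain a smooth projective $V$ and a flat family of null curves over $V$, with integral general member, which surjects onto $Z$. As $L$ is trivial on the closed fibres, it is trivial on the generic fibre by semicontinuity.

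Let $g:W\to V$ be the normalization of the family. Its fibres are connected and one-dimensional. We have $L|_W=\mathcal O(G)$, where each component of $G$ maps onto a divisor of $V$.

Let $Q$ be the largest $\mathbb Q$-divisor on $V$ such that $G'=G-g^*Q$ is effective. Since $G'$ has degree zero on all fibral curves, its support contains every fibre that it meets. By maximality of $Q$, it follows that $G'=0$.

The inverse image of an ample divisor of $Z$ has a component which surjects onto $V$. On this component $L$ is semi-ample, by (∗). Hence $Q$ is semi-ample, and so are $L|_W$ and $L$. □

3.2 *Notation.* Assume (∗), with $L$ not big. Suppose $L$ is numerically equivalent to an effective divisor $D\neq0$. Then $n\ge2$, and $L^{n-1}\cdot D=0$.

Let $f_j:jD\to Y_j$ be the contraction of $L|_{jD}$. The induced maps $Y_j\to Y_{j+1}$ are finite and bijective. We regard the $Y_j$ as scheme structures on a single space $Y$, and write $f$ for the underlying map. As $L$ is big on no component of $D$, we have $\dim Y\le n-2$.

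By (1.5), $L$ is trivial on the completion along each closed fibre of $f$. By formal functions, $H_j=f_{j*}(L|_{jD})$ is therefore a line bundle, and $L|_{jD}=f_j^*H_j$.

Let $\eta$ be a generic point of $Y$. The rings $B_j=\mathcal O_{Y_j,\eta}$ are Artin local. Since the characteristic is zero, they all have the same residue field $K$. Any descending chain of Artin local $k$-subalgebras of $B_j$ with residue field $K$ stabilizes, because a proper inclusion lowers the length.

The idea of the next proof, to deform a subscheme off $D$, goes back to [Mi88].

3.3 LEMMA. *Assume (∗). If $L$ is not big and has a nonzero section $s$, then $Z$ is covered by null curves.*

*Proof.* Let $D$ be the divisor of $s$. If $D=0$, every curve is null. Otherwise we use (3.2), and fix $\eta$.

For each $j$, the images of the $B_i$ in $B_j$ stabilize as $i\to\infty$. The stable images form a surjective inverse system. As $K$ is formally smooth over $k$, there are compatible coefficient fields $K\to B_j$. Thus the schemes
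$$W_j=jD\times_{Y_j}\operatorname{Spec}B_j$$
form an increasing sequence of projective $K$-schemes, on each of which $L$ is trivial. As in (1.5), we can choose compatible generators $e_j$ of $L|_{W_j}$.

The function $t=s/e_j$ is a local equation for $D$. It makes $W_j$ flat over $K[t]/(t^j)$, and $W_j$ is the reduction of $W_{j+1}$ modulo $t^j$. The map $W_j\to Z\times\operatorname{Spec}K[t]/(t^j)$ is a proper monomorphism, hence a closed embedding. By Grothendieck's existence theorem, the $W_j$ come from a closed subscheme
$$W\subset Z\times\operatorname{Spec}K[[t]],$$
flat over $K[[t]]$, on which $L$ is trivial.

Let $w\in W_1$ be the generic point of a component of $D$. For every $j$ we have $\mathcal O_{Z,w}/(s^j)=\mathcal O_{W,w}/(t^j)$. So $\mathcal O_{Z,w}\to\mathcal O_{W,w}$ is injective, and some component $W'$ of $W$ through $w$ dominates $Z$.

Since $\dim Y\le n-2$, the closure of $w$ in $W_1$ has positive dimension. Hence so does the generic fibre of $W'$ over $K[[t]]$. Over some algebraically closed extension of $k$ there is therefore an integral null curve through a point lying over the generic point of $Z$. Spreading it out gives a covering family. □

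For the last step we recall two results.

(a) (Generic vanishing [Ha04, 1.2, 3.2].) Let $\mathcal F$ be a coherent sheaf on an abelian variety $J$. Suppose $H^i(J',\phi^*\mathcal F\otimes H')=0$ for all $i>0$, all isogenies $\phi:J'\to J$, and all ample $H'$. Then $H^i(J,\mathcal F\otimes\alpha)=0$ for $i>0$ and general $\alpha\in\operatorname{Pic}^0J$.

(b) (Skolem–Mahler–Lech [CS93, Theorem 7].) In characteristic zero, every infinite subset of a dense cyclic subgroup of an abelian variety is dense.

3.4 LEMMA. *Assume (∗). If $L$ is not big and is numerically equivalent to an effective $\mathbb Q$-divisor, then $Z$ is covered by null curves.*

*Proof.* After taking a power, $L\otimes N=\mathcal O(D)$ with $D$ effective and $N\in\operatorname{Pic}^0Z$. We may assume that $D\ne0$, and that $N$ generates a dense subgroup of an abelian subvariety $P\subset\operatorname{Pic}^0Z$. Let $a:Z\to J$ be the induced map to the dual of $P$, and let $H$ be ample on $J$.

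The line bundle $L'=L\otimes a^*H$ satisfies (∗), since its null curves are the null curves of $L$ with finite image in $J$. It has a nonzero section, being $\mathcal O(D)$ tensored with the pullback of an ample line bundle on $J$. If $L'$ is not big, we are done by (3.3). So assume $L'$ is big. We will find a section of a power of $L$.

*Vanishing on $Z$.* Fix $m>0$. For $\phi$ and $H'$ as in (a), the line bundle $L^m\otimes H'$ is nef and big on $Z\times_JJ'$. By Kawamata–Viehweg vanishing, the higher direct images of $\omega_Z\otimes L^m$ under $a$ are zero, and (a) applies to its direct image. Hence
$$H^i(Z,\omega_Z\otimes L^m\otimes\alpha)=0\quad\text{for }i>0\text{ and general }\alpha\in P.\tag{3.4.1}$$

*Vanishing on $D$.* We use the notation of (3.2). At the generic point $\alpha$ of $P$, (3.4.1) holds for all $m>0$. The adjunction sequence then gives $H^i(D,\omega_D\otimes L^m\otimes\alpha)=0$ for $i,m>0$. By Serre's theorems on $Y_1$,
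$$R^if_*(\omega_D\otimes\alpha)=0\quad\text{for }i>0.\tag{3.4.2}$$
The higher direct images of the corresponding family on $D\times P$ have closed support in $Y_1\times P$. So (3.4.2) holds for $\alpha$ in a dense open subset of $P$. By (b), there is a $j_0$ such that both (3.4.2) and the case $m=1$ of (3.4.1) hold for $\alpha=N^j$, whenever $j\ge j_0$.

For such $j$ put $\mathcal G_j=f_*(\omega_D\otimes N^j)$, and let $\omega^\bullet$ be the dualizing complex of $Y_1$. Duality gives
$$R^if_*(N^{-j}|_D)=\mathcal Ext^{\,i+1-n}(\mathcal G_j,\omega^\bullet).$$
Since $\dim Y\le n-2$, this is zero for $i=0$. For $i=1$ it equals $\mathcal Hom(\mathcal G_j,\mathcal H^{2-n}(\omega^\bullet))$, all of whose associated points are generic points of $Y$.

*Lifting sections.* For $j\ge j_0$ and all $m$ we thus have exact sequences of abelian sheaves on $Y$,
$$0\to H_{j+1}^m\to H_j^m\to R^1f_*(N^{-j}|_D)\otimes H_1^{m-j}.\tag{3.4.3}$$
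For $m=0$ they show that the rings $B_j$, at any generic point of $Y$, form a descending chain. By (3.2) these chains are all constant from some $j_1\ge j_0$ on.

For $j\geq j_1$ the first map in (3.4.3) is then bijective at the generic points, for every $m$. So the last map vanishes at the generic points, and hence everywhere. Consequently
$$H^0(jD,L^m)=H^0(j_1D,L^m)\quad\text{for all }j\ge j_1\text{ and all }m.$$

Choose $m\ge j_1$ for which the right side is nonzero, and take $j=m+1$. The obstruction to extending a section of $L^m$ from $(m+1)D$ to $Z$ lies in
$$H^1(Z,L^{-1}\otimes N^{-m-1})=H^{n-1}(Z,\omega_Z\otimes L\otimes N^{m+1})^*=0.$$
So $L^m$ has a nonzero section, and (3.3) applies. □

## 4. Counterexamples

We work over $\mathbb C$.

4.0 *Nonreduced curves are needed.* Let $C$ be a smooth curve of genus at least two, and let $L=\omega_{\pi_1}(\Delta)$ on $C\times C$, as in [Ke99, §3]. This line bundle is nef and big. It is trivial on the diagonal, which is both its exceptional locus and its only integral null curve. It is not semi-ample. So reduced null curves do not suffice in (0.2) or in (0.3).

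4.1 *The numerical condition is needed.* Mumford's ruled surface [H70, I.10.6] carries a line bundle of self-intersection zero which has positive degree on every curve. All null curves are finite schemes, so (0.3.2) holds. The line bundle is not semi-ample, for otherwise it would be ample.

Finally, the exponent in (0.3.2) cannot be allowed to depend on the curve. That gluing can produce unbounded chains is already shown by an example of Kollár [Ke03, §5]. Here we also need torsion on all thickenings of the chains.

4.2 PROPOSITION. *There is a nef line bundle on an integral projective surface which is semi-ample on the normalization and torsion on every null curve, but is not semi-ample.*

*Proof.* Let $E=\mathbb C/\mathbb Z[i]$, and let $H=\mathcal O_E(0)$, rigidified at the origin. Put $a=2+i$ and $b=2-i$. There are unique rigidified isomorphisms $a^*H\cong H^5\cong b^*H$.

Form $X$ by pinching $E\times\mathbb P^1$ along the map $E\times\{0,\infty\}\to E$ which is $a$ on the first component and $b$ on the second [Fe03]. The line bundles $H^5\boxtimes\mathcal O$ and $H$ glue to a line bundle $L$, which is semi-ample on the normalization. The ample bundle $H^5\boxtimes\mathcal O(1)$ descends in the same way, so $X$ is projective.

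The integral null curves are the images of the lines $\{z\}\times\mathbb P^1$. Such a curve joins the points $az$ and $bz$ of $E\subset X$. Since $b$ acts invertibly on $\ker a^j$, every point of $\ker a^j$ is joined to a point of $\ker a^{j-1}$, and so by a chain to $0$. A map defined by a globally generated power of $L$ would thus be constant on an infinite subset of $E$. This is impossible, as $L|_E=H$ is ample.

Now let $C$ be a null curve. It is supported on the images of finitely many lines $\{z\}\times\mathbb P^1$. These are the edges of a finite graph with vertices in $E$, and each edge identifies the fibres of $H$ at its two ends.

The holonomy around any cycle is a root of unity. Indeed, the cycles of a given shape form a closed subgroup of a power of $E$. The holonomy is a regular function on this subgroup, hence constant on each component. So we may assume that all the points $z$ in the cycle are killed by an integer $t$. The rigidified isomorphism $[t]^*H\cong H^{t^2}$ trivializes $H^{t^2}$ on $E[t]$. By uniqueness of rigidified isomorphisms, this trivialization is compatible with the identifications along the edges. The holonomy therefore has order dividing $t^2$.

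Give $H$ a Hermitian metric with translation invariant curvature. As $|a|=|b|$, the isomorphism $a^*H\cong b^*H$ is an isometry. Near each vertex $x$ there is a holomorphic generator $e_x$ of $H$ with
$$|e_x(x+w)|^2=\exp(-\pi|w|^2).$$
For each edge $z$, the ratio of $a^*e_{az}$ and $b^*e_{bz}$ has absolute value one near $z$, so it is constant.

Choose $m$ killing the holonomy of the graph. After rescaling by constants, the $e_x^m$ agree along all edges. Their pullbacks then glue to a generator of $L^m$ on an analytic neighbourhood of $C$. By GAGA, $L^m|_C$ is trivial. □
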